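# A short proof of the CAT(0) criterion for cluster morphism categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Igusa and Todorov proved that the cluster morphism category of a hereditary algebra of finite or tame type is a CAT(0)-category exactly when there is no tube of rank at least 3. We give a short proof that uses no picture group, faithful group functor, Hall algebra, $c$-vector or simple-minded collection. The main step is an elementary normal form for morphisms to the object $0$. It determines every vertex link of the classifying space.

## 1. Introduction

Let $\Lambda$ be a finite-dimensional hereditary algebra over a field, and let $\mathcal X$ be its cluster morphism category [IT17]. A *CAT(0)-category* is a cubical category whose classifying space, with its standard cubical metric, is locally CAT(0). Definitions are recalled in §2. We reprove the main theorem of [IT22].

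**Theorem 1 (Igusa–Todorov).** *Let $\Lambda$ be of finite or tame representation type. Then $\mathcal X$ is a CAT(0)-category if and only if the Auslander–Reiten quiver of $\Lambda$ has no tube of rank $\ge 3$.*

### Previous proofs

The proof in [IT22] shows that $\mathcal X$ is cubical and then applies a criterion of Igusa [Ig]. That criterion asks for pairwise compatibility of first factors, pairwise compatibility of last factors, and a faithful functor to a group. The last two requirements carry the difficulty.

* **Last factors.** In [IT22] these are identified with negative $c$-vectors by the $c$-vector theorem of Igusa–Orr–Todorov–Weyman [IOTW]. They are then described by the Speyer–Thomas theorem [ST]. The approach of Hanson and Igusa [HI] uses 2-term simple-minded collections instead.
* **The faithful functor.** In [IT22] it takes values in the picture group. Its construction uses wall-and-chamber geometry and polygonal deformations of mutation sequences. Later constructions, which also apply to non-hereditary algebras, use Hall algebras. They are due to Hanson over finite fields [BHK, Appendix A] and to Børve over algebraically closed fields [Bø], with an extension to perfect fields through [BHK]. Independent work of Treffinger [Tr] covers, in particular, all $\tau$-tilting finite algebras.

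### What is new

Our proof needs neither body of theory. It has three steps.

1. Every morphism to $0$ is a composite $P_{\mathcal B}[1]\circ P_{\mathcal A}$, formed from the projectives of two wide subcategories. Its last factors are the simples of $\mathcal A$ and the shifted simples of $\mathcal B$. We prove this directly from the definition of composition (§4).
2. The complex of last factors at any object is the link of a simplex in the complex of last factors at $0$. So no other morphisms need to be computed (§5).
3. Gromov's link condition applies to the classifying space itself. So no faithful functor is needed (§5).

These steps work for every hereditary algebra. Let $\Sigma$ be the simplicial complex whose simplices are the sets of pairwise Hom-orthogonal exceptional modules that can be ordered into an exceptional sequence. A simplicial complex is *flag* if every finite set of pairwise adjacent vertices is a simplex.

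**Theorem 2.** *For every finite-dimensional hereditary algebra, $\mathcal X$ is cubical. It is a CAT(0)-category if and only if $\Sigma$ is flag.*

Flagness of $\Sigma$ is condition $(\ast)$ of [IT22]. Over perfect fields, Theorem 2 can also be assembled from the works above; the contribution here is the proof.

Proposition 5 below is a form of the Ingalls–Thomas bijection [InT] together with the Speyer–Thomas theorem, and we assume neither. The use of a minimal generator comes from [InT], and the quotient by a trace is familiar from $\tau$-tilting reduction [J]. The splitting of a link into incoming and outgoing parts is from [Ig]. The final observation about tubes is essentially that of [IT22].

We assume only the definition of $\mathcal X$, classical facts about hereditary algebras, and Gromov's link condition. All of these are stated in §2. No result proved in [IT22] is used.

## 2. Definitions and classical facts

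### Hereditary algebras

Modules are finite-dimensional and taken up to isomorphism. A finite set of modules is identified with its direct sum. A module is *generated by* $U$ if it is a quotient of some $U^m$. We write $\operatorname{Ext}=\operatorname{Ext}^1_\Lambda$. Since $\Lambda$ is hereditary, $\operatorname{Ext}(M,-)$ preserves epimorphisms, and the Euler form
$$\langle M,N\rangle=\dim\operatorname{Hom}(M,N)-\dim\operatorname{Ext}(M,N)$$
is a bilinear function of the dimension vectors.

A subcategory is *wide* if it is closed under kernels, cokernels and extensions. Write $\operatorname{wide}(U)$ for the smallest wide subcategory containing $U$. The subcategory
$$U^\perp=\{N:\operatorname{Hom}(U,N)=0=\operatorname{Ext}(U,N)\}$$
is wide and equals $\operatorname{wide}(U)^\perp$. We use the word **object** for a finitely generated wide subcategory, that is, one containing a module that generates all its members.

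A module $E$ is *exceptional* if $\operatorname{End}E$ is a division ring and $\operatorname{Ext}(E,E)=0$. A sequence $(E_1,\dots,E_r)$ of such modules is *exceptional* if $E_i\in E_j^\perp$ for $i<j$.

We use the following standard facts. For (H1)–(H3) see [GL], [HR], [R] and [HK, Appendix A]. For (H4) see [DR], [R] and [ARS, Chapter VIII].

**(H1)** An object $\mathcal W$ is equivalent to the module category of a finite-dimensional hereditary algebra. Let $P_{\mathcal W}$ be its set of indecomposable projectives and $\operatorname{sim}\mathcal W$ its set of simples. Their common size is the *rank* $\operatorname{rk}\mathcal W$. The set $\operatorname{sim}\mathcal W$ can be ordered into an exceptional sequence.

**(H2)** If $(E_1,\dots,E_r)$ is exceptional, then $\operatorname{wide}(E_1,\dots,E_r)$ is an object of rank $r$. If the $E_i$ are pairwise Hom-orthogonal, they are its simples. An inclusion of objects of equal rank is an equality.

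**(H3)** Let $U$ be a set of exceptional modules with $\operatorname{Ext}(U,U)=0$. Then $\mathcal A=\operatorname{wide}(U)$ is an object of rank $|U|$, and $U$ is a tilting module in $\mathcal A$. Thus there is an exact sequence
$$0\to P_{\mathcal A}\to U_0\to U_1\to0,\qquad U_0,U_1\in\operatorname{add}U.$$

**(H4)** In finite type there is no cycle of nonzero non-isomorphisms between indecomposable modules. In tame type every such cycle lies in a single tube. A tube of rank $p$ contains exactly $p(p-1)$ exceptional modules, namely those of quasi-length $<p$. Its $p$ quasi-simples form one $\tau$-orbit and are pairwise Hom-orthogonal. For two of them, $\operatorname{Ext}(E,E')\ne0$ if and only if $E'=\tau E$.

By (H1) and (H2), the simplices of $\Sigma$ are exactly the sets $\operatorname{sim}\mathcal W$. We always allow the empty simplex.

### The cluster morphism category

For an object $\mathcal V$, let $C(\mathcal V)$ consist of the exceptional modules in $\mathcal V$ and the symbols $P[1]$ with $P\in P_{\mathcal V}$. The latter are called *shifted*. Put $\underline{\dim}\,P[1]=-\underline{\dim}\,P$ and $P[1]^\perp=P^\perp$.

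Two modules are *compatible* if $\operatorname{Ext}$ vanishes between them in both directions. A module $E$ is compatible with $P[1]$ if $\operatorname{Hom}(P,E)=0$. Any two shifted elements are compatible.

The category $\mathcal X$ has the objects defined above. A morphism $S:\mathcal V\to\mathcal W$ is a pairwise compatible set $S\subseteq C(\mathcal V)$, with target $\mathcal W=\mathcal V\cap S^\perp$. This target has rank $\operatorname{rk}\mathcal V-|S|$. Composition is
$$T\circ S=S\sqcup\sigma_S(T).$$
We use two properties of the map $\sigma_S$, both part of the construction of the category [IT17, Proposition 1.8 and §1.3].

**(S1)** $\sigma_S$ is a bijection from $C(\mathcal W)$ to the set of elements of $C(\mathcal V)\setminus S$ compatible with $S$. It preserves and reflects compatibility.

**(S2)** $\underline{\dim}\,\sigma_SX-\underline{\dim}\,X$ is a linear combination of dimension vectors of elements of $S$.

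Since $\mathcal W\subseteq S^\perp$, property (S2) gives
$$\langle\sigma_SX,Y\rangle=\langle X,Y\rangle\qquad\text{for all }X\in C(\mathcal W),\ Y\in\mathcal W. \tag{1}$$

### Cubical categories and the link condition

Consider a small category whose objects have integer ranks. The rank of a morphism is the rank of its source minus that of its target. A *first factor* of $f$ is a rank 1 morphism $a$ with $f=h\circ a$ for some $h$. A *last factor* is a rank 1 morphism $\ell$ with $f=\ell\circ h$ for some $h$. Write $L(f)$ for the set of last factors. The category is *cubical* if the following hold.

* **(C1)** Non-identity morphisms have positive rank.
* **(C2)** The factorizations $f=b\circ a$ of a rank $r$ morphism form a category isomorphic to the poset of subsets of an $r$-element set. The middle-object functor on this category is an embedding.
* **(C3)** A morphism is determined by its first factors.
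* **(C4)** A morphism is determined by its last factors.

A *cubed complex* is a polyhedral complex of unit Euclidean cubes glued by isometries of faces.

**Gromov's link condition** [BH, Theorem II.5.20; see also II.5.2 and II.5.18]. *A finite-dimensional cubed complex is locally CAT(0) if and only if the link of every vertex is a flag simplicial complex.*

This statement is local. The complex need not be simply connected or locally finite, and two cubes may meet in more than one face.

## 3. Factorizations

**Lemma 3.** *Let $R:\mathcal V\to\mathcal W$ be a morphism of $\mathcal X$.*

*(a) A morphism $S$ with source $\mathcal V$ admits a factorization $R=g\circ S$ if and only if $S\subseteq R$. In that case $g$ is unique.*

*(b) Distinct subsets of $R$ have distinct targets.*

*(c) For $t\in R$, define $\ell_t$ by $R=\ell_t\circ(R\setminus\{t\})$. If $R=g\circ S$, then $L(g)=\{\ell_t:t\in R\setminus S\}$.*

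*Proof.* Part (a) is (S1), with $g=\sigma_S^{-1}(R\setminus S)$.

If $S,S'\subseteq R$ have the same target, then $S\cup S'$ has that target too. Comparing ranks gives $|S|=|S\cup S'|=|S'|$, so $S=S'$. This proves (b).

By (a) and (b), a morphism of rank $r$ has exactly $r$ last factors. If $t\in R\setminus S$, then $R\setminus\{t\}=h\circ S$ for some $h$, and uniqueness in (a) gives $g=\ell_t\circ h$. Counting proves (c). ∎

By (a) every morphism is an epimorphism, and by (b) every morphism is a monomorphism. Applying (a) to subsets of $R$ shows that the factorization category of $R$ is its poset of subsets. By (b) the middle-object functor is an embedding. The first factors of $R$ are its elements, and a morphism of rank $0$ is the empty set, which is an identity. Hence **(C1)–(C3) hold**.

Apply (c) to $R=g\circ f$, with $S=f$ and with $S=f\setminus\{t\}$ for each $t\in f$. This gives
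$$L(g\circ f)=L(g)\cup\bigcup_{\ell\in L(f)}L(g\circ\ell). \tag{2}$$

## 4. Morphisms to $0$

An object of rank 1 is $\operatorname{add}M$ for an exceptional module $M$. It has two morphisms to $0$, which we denote by $M$ and $M[1]$.

Let $T:\mathcal V\to0$ and $t\in T$. Let $M$ be the unique indecomposable module in $\mathcal V\cap(T\setminus\{t\})^\perp$. By (1), $\langle t,M\rangle=\langle\ell_t,M\rangle=\pm\dim\operatorname{End}M$. Therefore
$$\ell_t=M\ \text{ if }\langle t,M\rangle>0,\qquad \ell_t=M[1]\ \text{ if }\langle t,M\rangle<0. \tag{3}$$

**Lemma 4.** *Let $U:\mathcal V\to\mathcal B$ be a morphism consisting of modules, and let $X\in C(\mathcal B)$. Then $X$ is a module if and only if $X'=\sigma_UX$ is a module not generated by $U$.*

*Proof.* If $P$ is projective in an object containing $Y$, then
$$\langle P[1],Y\rangle=-\dim\operatorname{Hom}(P,Y)\le0. \tag{4}$$

Suppose $X$ is a module. By (1), $\langle X',X\rangle=\langle X,X\rangle>0$. So $X'$ is a module by (4), and $\operatorname{Hom}(X',X)\ne0$. Since $\operatorname{Hom}(U,X)=0$, the module $X'$ is not generated by $U$.

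Conversely, suppose $X'$ is a module not generated by $U$. Let $Z\subseteq X'$ be the sum of the images of all maps $U\to X'$. Then $Y=X'/Z$ is a nonzero module in $\mathcal V$. Since $Z$ is a quotient of some $U^m$ and $Y$ is a quotient of $X'$, compatibility gives
$$\operatorname{Ext}(U,Z)=\operatorname{Ext}(U,Y)=\operatorname{Ext}(X',Y)=0.$$
Every map $U\to Y$ therefore lifts to $X'$, and the lift lands in $Z$. Thus $\operatorname{Hom}(U,Y)=0$, so $Y\in\mathcal B$. By (1),
$$\langle X,Y\rangle=\langle X',Y\rangle=\dim\operatorname{Hom}(X',Y)>0.$$
By (4), $X$ is a module. ∎

Let $\mathcal A,\mathcal B$ be objects with $\mathcal B\subseteq\mathcal A^\perp$. The simples of $\mathcal B$ followed by those of $\mathcal A$, each suitably ordered, form an exceptional sequence. By (H2), $\mathcal V=\operatorname{wide}(\mathcal A,\mathcal B)$ is an object of rank $\operatorname{rk}\mathcal A+\operatorname{rk}\mathcal B$. The set $P_{\mathcal A}$ is a morphism out of $\mathcal V$. Its target contains $\mathcal B$ and has the same rank, so it equals $\mathcal B$. We can therefore define
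$$T(\mathcal A,\mathcal B):\quad\mathcal V\xrightarrow{\ P_{\mathcal A}\ }\mathcal B\xrightarrow{\ P_{\mathcal B}[1]\ }0 .$$

**Proposition 5.** *Every morphism to $0$ has the form $T(\mathcal A,\mathcal B)$, and*
$$L\bigl(T(\mathcal A,\mathcal B)\bigr)=\operatorname{sim}\mathcal A\ \sqcup\ (\operatorname{sim}\mathcal B)[1].$$

*Proof.* **The normal form.** Let $T:\mathcal V\to0$. Choose a minimal set $U$ of modules in $T$ that generates all the modules in $T$. Put $\mathcal A=\operatorname{wide}(U)$ and $\mathcal B=\mathcal V\cap U^\perp$, and write $T=g\circ U$. By Lemma 4, all elements of $g$ are shifted. There are $\operatorname{rk}\mathcal B$ of them, so $g=P_{\mathcal B}[1]$.

Take the sequence $0\to P_{\mathcal A}\to U_0\to U_1\to0$ of (H3). By splitting off summands, we may assume that no component of $U_0\to U_1$ between indecomposable summands is an isomorphism. All components of the form $E\to E$ then vanish, because $\operatorname{End}E$ is a division ring. An indecomposable summand $E$ of $U_1$ would thus be generated by $U\setminus\{E\}$, contrary to minimality. So $U_1=0$ and $P_{\mathcal A}\subseteq U$. Comparing ranks gives $U=P_{\mathcal A}$ and $\mathcal V=\operatorname{wide}(\mathcal A,\mathcal B)$. Hence $T=T(\mathcal A,\mathcal B)$.

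**The last factors.** Let $T=T(\mathcal A,\mathcal B)$. We claim that
$$\mathcal A\subseteq X^\perp\qquad\text{for every }X\in T\setminus P_{\mathcal A}.$$
Since $X^\perp$ is wide, it suffices to show $P_{\mathcal A}\subseteq X^\perp$. If $X$ is a shifted projective of $\mathcal V$, this is just compatibility.

Otherwise $X$ is a module with $\operatorname{Ext}(X,P_{\mathcal A})=0$, and Lemma 4 gives an epimorphism $P_{\mathcal A}^m\to X$. Suppose some map $X\to P_{\mathcal A}$ has image $I\neq0$. Then $I$ is the image of a map $P_{\mathcal A}^m\to P_{\mathcal A}$, so it lies in $\mathcal A$. It is projective there, since $\mathcal A$ is hereditary. Hence the epimorphism $P_{\mathcal A}^m\to X\to I$ splits, and so does $X\to I$. As $X$ is indecomposable, $X\cong I\in P_{\mathcal A}$. This contradiction proves the claim.

Now let $P\in P_{\mathcal A}$ have simple top $M$ in $\mathcal A$. Then $M\in(P_{\mathcal A}\setminus\{P\})^\perp$, so the claim gives $M\in(T\setminus\{P\})^\perp$. Also $\langle P,M\rangle>0$. By (3), $\ell_P=M$.

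By Lemma 3(c), the remaining last factors of $T$ are those of $P_{\mathcal B}[1]:\mathcal B\to0$. Let $Q\in P_{\mathcal B}$ have simple top $N$ in $\mathcal B$. Then $N\in(P_{\mathcal B}\setminus\{Q\})^\perp$ and $\langle Q[1],N\rangle<0$. By (3), the corresponding last factor is $N[1]$. ∎

## 5. Proof of Theorem 2

**Step 1: $\mathcal X$ is cubical.** It remains to prove (C4). By Proposition 5, the last factors of a morphism to $0$ determine $\mathcal A$ and $\mathcal B$. Hence they determine the morphism, including its source.

Now let $f,f'$ have target $\mathcal W$, with $L(f)=L(f')$. Choose $g:\mathcal W\to0$, for instance $g=P_{\mathcal W}$. By (2), $L(g\circ f)=L(g\circ f')$, so $g\circ f=g\circ f'$. Since $g$ is a monomorphism, $f=f'$.

**Step 2: the vertex links.** For an object $\mathcal W$, let $\operatorname{Out}(\mathcal W)$ be the complex of pairwise compatible subsets of $C(\mathcal W)$. It is flag by definition. Let
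$$\operatorname{In}(\mathcal W)=\{L(f): f\text{ has target }\mathcal W\}.$$
This is a simplicial complex by Lemma 3(c).

For a morphism $R$, the realization of its poset of subsets is the unit cube $[0,1]^R$ with its standard triangulation. The middle-object functor embeds this cube in the classifying space $B\mathcal X$. Its faces correspond to intervals $[S,S']$ of subsets. If $S'=h\circ S$, that face is the cube of $h$, with coordinates matched by $\sigma_S$.

A chain of $m$ composable non-identity morphisms with composite $R$ corresponds to exactly one chain $\varnothing=S_0\subsetneq\dots\subsetneq S_m=R$. The open simplices of these chains partition the interior of $[0,1]^R$. Thus $B\mathcal X$ is a cubed complex with one cube for each morphism. Its dimension is at most the number of simple $\Lambda$-modules.

A corner of a cube at the vertex $\mathcal W$ is a factorization through $\mathcal W$, that is, an arbitrary pair of morphisms
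$$\mathcal V\xrightarrow{a}\mathcal W\xrightarrow{b}\mathcal V'.$$
The edges at this corner are the last factors of $a$ and the first factors of $b$. They are distinct, and by (C3) and (C4) they determine the corner. So the link of $\mathcal W$ is the simplicial join
$$\operatorname{In}(\mathcal W)*\operatorname{Out}(\mathcal W).$$
A join is flag exactly when both factors are. By Gromov's link condition, $B\mathcal X$ is locally CAT(0) if and only if every $\operatorname{In}(\mathcal W)$ is flag.

**Step 3: only the object $0$ matters.** By Lemma 3(c) and (C4), two morphisms $g,R$ with the same target satisfy $L(g)\subseteq L(R)$ if and only if $R=g\circ S$ for some $S$. Write $g\le R$ in this case. The face poset of $\operatorname{In}(\mathcal W)$ is then the set of morphisms to $\mathcal W$, ordered by $\le$.

Fix $g:\mathcal W\to0$. Since $g$ is a monomorphism, $f\mapsto g\circ f$ is an isomorphism from this poset onto $\{R:R\ge g\}$. Hence $\operatorname{In}(\mathcal W)$ is isomorphic to the link of the simplex $L(g)$ in $\operatorname{In}(0)$. Links in a flag complex are flag. So every $\operatorname{In}(\mathcal W)$ is flag if and only if $\operatorname{In}(0)$ is.

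**Step 4: removing the shifts.** By Proposition 5,
$$\operatorname{In}(0)=\{F\sqcup G[1]\ :\ F,G\in\Sigma,\ G\subseteq F^\perp\}.$$
The condition $G\subseteq F^\perp$ is checked on pairs of vertices. So $\operatorname{In}(0)$ is flag whenever $\Sigma$ is. Conversely, $\Sigma$ is the full subcomplex of $\operatorname{In}(0)$ on the unshifted vertices, so it is flag whenever $\operatorname{In}(0)$ is. ∎

## 6. Proof of Theorem 1

On a finite set of pairwise Hom-orthogonal exceptional modules, draw an arrow $M\to N$ when $\operatorname{Ext}(M,N)\ne0$. The set is a simplex of $\Sigma$ exactly when this quiver has no oriented cycle. Its members are pairwise adjacent in $\Sigma$ exactly when the quiver has no 2-cycle.

If there is a tube of rank $p\ge3$, then by (H4) its quasi-simples form such a set whose quiver is an oriented $p$-cycle. So $\Sigma$ is not flag.

Conversely, suppose $\Sigma$ is not flag. Then some such quiver has an oriented cycle through at least three distinct exceptional modules. Each arrow $M\to N$ gives a nonsplit sequence $0\to N\to E\to M\to0$. Choose an indecomposable summand $E'$ of $E$ for which $N\to E'$ is nonzero. Both maps $N\to E'\to M$ are then nonzero non-isomorphisms, since otherwise the sequence would split.

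Our modules therefore lie on a cycle of nonzero non-isomorphisms between indecomposables. By (H4), they lie in one tube. Its rank $p$ satisfies $p(p-1)\ge3$, so $p\ge3$.

Thus $\Sigma$ is flag if and only if there is no tube of rank $\ge3$. Theorem 2 completes the proof. ∎

## 7. A consequence in wild type

This section is not needed for Theorem 1. It illustrates that Theorem 2 applies beyond tame type.

**Corollary 6.** *If $\Lambda$ is any finite-dimensional hereditary algebra with at most three simple modules, then $\mathcal X$ is a CAT(0)-category.*

*Proof.* Let $n$ be the number of simple modules, and suppose $\Sigma$ is not flag. Take a pairwise adjacent set that is not a simplex, and a shortest oriented cycle $M_1\to\dots\to M_m\to M_1$ in its quiver. Then $m\ge3$, and there are no other arrows among the $M_i$.

Put $d_i=\dim\operatorname{End}M_i$ and $e_i=\dim\operatorname{Ext}(M_i,M_{i+1})$, with indices modulo $m$. Then $e_i\ge d_i$, because this Ext group is a nonzero vector space over $\operatorname{End}M_i$. Hence
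$$\det\bigl(\langle M_i,M_j\rangle\bigr)=\prod_i d_i-\prod_i e_i\le0.$$

Pairing a relation $\sum_j x_j\,\underline{\dim}\,M_j=0$ with $M_i$ gives $d_ix_i=e_ix_{i+1}$. So all the $x_j$ have the same sign, and therefore all vanish. The dimension vectors are thus linearly independent, and $m\le n$.

In a suitably ordered basis of simples, the Euler form is triangular with positive diagonal. Its determinant is therefore positive in every basis of $\mathbb Q^n$. This rules out $m=n$, so $n\ge4$. ∎

The bound is sharp, since a path algebra of type $\widetilde A_{3,1}$ has four simple modules and a tube of rank 3.
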